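# Two sharp thresholds for Schelling segregation with vacancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Schelling's checkerboard model, agents of two types share a grid with some vacant sites. An agent whose proportion of like neighbours is below $\tau$ moves to a vacancy where it would be happy. Rigorous results on the outcome of the unperturbed dynamics have concerned substitutes for this model, in which agents swap places on a ring or change type on a grid. We determine the phase diagram of the model with vacancies and random moves, for large neighbourhoods, in every dimension $d\geq 2$ and at every vacancy density $v$. The population stays mixed if $\tau<\frac13$ or $\tau>\frac1{2-v}$. At every $\tau\neq\frac12$ strictly between these values it segregates. In particular, the threshold of one third, known empirically since Schelling's experiments, is exact in this limit.

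## 1. Introduction

The experiment for which Schelling [15] is best known takes place on a checkerboard. Most squares hold a coin of one of two kinds, and the rest are empty. Coins with too few like neighbours are moved to empty squares where they are satisfied, until no such move remains. Mild demands turn out to sort the board into large regions of one kind. In the simulation literature the change from mixing to segregation is commonly placed at a demand of about one third [9].

**The model.** The sites are the points of the torus $(\mathbb Z/n\mathbb Z)^d$, where $d\ge2$. Initially the sites are independent. Each is vacant with probability $v\in(0,1)$, and holds an agent of type $\alpha$ or of type $\beta$ with probability $\rho_0=(1-v)/2$ each.

The neighbourhood $\mathcal N(x)$ consists of the sites $y$ with $0<\|y-x\|_\infty\le w$. A site *suits* type $\gamma$ if at least a proportion $\tau$ of the agents in its neighbourhood have type $\gamma$. A site with no neighbouring agents suits both types. An agent is *happy* if its site suits its type.

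A *legal move* takes an unhappy agent to a vacancy at which it is happy after the move. At each stage one legal move is chosen uniformly at random and carried out. The process ends when there are none. Schelling himself used the nearest satisfactory vacancy. Here, as in much of the later literature, distance plays no part in the choice.

The rigorous study of unperturbed Schelling dynamics began with Brandt, Immorlica, Kamath and Kleinberg [5]. They treated a ring without vacancies at $\tau=\frac12$, and posed the two-dimensional case as a challenge. Barmpalias, Elwes and Lewis-Pye [2] found the thresholds for the ring.

Subsequent results on grids [3, 10, 11, 13] concern open systems without vacancies, in which an unhappy agent changes type. In that setting Omidvar and Franceschetti [13] obtain exponentially large regions with high probability for $0.488<\tau<\frac12$. Holden and Sheffield [10] remark that their equation for the earliest phase of the dynamics also describes some variants with vacancies. The final state of the model with vacancies has, to our knowledge, been studied only numerically and heuristically, for instance in [6, 14].

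**Our contribution.** We locate both boundaries of the segregated phase. Fix $d\ge2$, $v\in(0,1)$, $\tau$ and $\epsilon>0$. The conclusion of each theorem below holds with probability greater than $1-\epsilon$ for $0\ll w\ll n$, that is, for all large $w$ and all $n$ large compared with $w$.

The first theorem says that both very tolerant and very intolerant populations stay where they are.

**Theorem 1.1.** *Suppose $\tau<\frac13$ or $\tau>\frac1{2-v}$. There is a constant $c>0$ such that the process ends after at most $e^{-cw^d}n^d$ moves.*

As soon as $\tau$ passes one third, the grid breaks into regions of exponential size.

**Theorem 1.2.** *Suppose $\frac13<\tau<\frac12$. There are constants $c,C>0$ such that, in the final configuration, the box of radius $e^{cw^d}$ about a uniformly chosen site contains agents of exactly one type, while the box of radius $e^{Cw^d}$ contains both types.*

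Above one half, the agents separate from the vacancies as well as from each other.

**Theorem 1.3.** *Suppose $\frac12<\tau<\frac1{2-v}$. In the final configuration, a uniformly chosen agent has at least a proportion $1-\epsilon$ of the sites in its neighbourhood occupied by its own type.*

Define the *segregation index* to be the average, over agents with neighbours, of the proportion of neighbouring agents who share their type. As $n\to\infty$ and then $w\to\infty$, its final value therefore converges in probability as follows.

| | $\tau<\frac13$ | $\frac13<\tau<\frac1{2-v}$, $\tau\ne\frac12$ | $\tau>\frac1{2-v}$ |
|---|---|---|---|
| limiting index | $\frac12$ | $1$ | $\frac12$ |

So raising intolerance can remove segregation entirely. For $\tau>\frac12$, so can reducing the vacancy density below $2-1/\tau$. We do not treat the three values $\tau=\frac13,\frac12,\frac1{2-v}$, nor the size of the final regions in Theorem 1.3.

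Both thresholds come from the flat edge of a growing $\alpha$ region.

- When $\tau<\frac12$, the region grows by expelling $\beta$ agents. An agent at its edge sees $\alpha$ at density $\rho_0$ and $\beta$ at density $\rho_0/2$. The proportion of $\beta$ is $\frac13$.
- When $\tau>\frac12$, it grows by filling vacancies with $\alpha$ agents. A vacancy at its edge sees $\alpha$ at density $\rho_0+v/2$ and $\beta$ at density $\rho_0$. The proportion of $\alpha$ is $\frac1{2-v}$.

Such regions start from exponentially rare fluctuations, so the order of limits matters. Simulations on grids of fixed size see the lower threshold drift towards $\frac12$ as $w$ grows [14].

Several ideas in the proof come from earlier work. The picture of rare seeds spreading until they collide is that of [2], and stable discs were used in [3]. Balancing the two types through a symmetric limiting equation follows [5]. Races between seeds, and the use of correlation inequalities in them, appear in [11, 13]. Limit shapes and competition for threshold growth are due to Gravner and Griffeath [7, 8]. Lemmas 9.3 and 9.4 give an analogue, stable under small errors, of Bohman's theorem [4] that unbounded threshold growth fills the plane.

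Two further difficulties arise here. Displaced agents continually alter the medium in which regions grow. Also, to reach the exact thresholds, we must analyse the race without knowing what successful seeds look like or when they appear.

Section 2 collects some simple observations, and Section 3 proves Theorem 1.1. Sections 4 and 5 introduce and analyse a local process. From this we deduce Theorem 1.2 in Section 6 and Theorem 1.3 in Section 7. Sections 8 and 9 contain deferred proofs.

## 2. Notation and first observations

Distances are in the supremum norm unless stated otherwise. We write $B(X,r)$ for the set of points within distance $r$ of a point or set $X$, and $B(r)=B(0,r)$. Put $N=|\mathcal N(x)|$. A vacancy is denoted $\circ$, and $\gamma^*$ is the type other than $\gamma$.

**The process ends.** Give each pair of neighbouring agents weight $1-\tau$ if their types agree, and $-\tau$ otherwise. Let $H$ be the total weight. An agent is unhappy exactly when its pairs have negative total weight, so every move strictly increases $H$. This Lyapunov function is noted in [6].

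Let $\Xi$ be the number of pairs $(x,y)$, divided by $Nn^d$, such that $x$ is occupied, $y\in\mathcal N(x)$, and the states of $x$ and $y$ differ. The quantity
$$(1-\tau)\cdot(\text{density of agents})-2H/(Nn^d)$$
lies between $(1-\tau)\Xi$ and $\Xi$. Hence, for $\tau<1$ and at any stage,
$$\Xi_{\rm final}\le \Xi/(1-\tau).\tag{2.1}$$

**Trials.** Starting from any configuration, we may generate the moves from independent uniform sites $Y_1,Y_2,\dots$ as follows.

- If $\tau<\frac12$, sample the moving agent from its marginal distribution. Then read further $Y_j$ until one is a legal destination for it.
- If $\tau>\frac12$, sample the type and the destination. Then read further $Y_j$ until one holds an agent of that type which can legally move there.

Each $Y_j$ read is a *trial*. Arrivals occur only at tried sites in the first case, and departures only at tried sites in the second.

Suppose we are given sets $G_\alpha,G_\beta$ of at least $2qn^d$ sites each. Call trial $j$ a *hit* if $Y_j$ has not been tried before, lies in $G_\gamma$ for the type $\gamma$ now moving, and is more than $w$ from the end of the move already chosen.

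**Lemma 2.1.** *Let $0<\mu\le q/2$ and $m=\lfloor\mu n^d\rfloor$. With probability tending to 1 as $n\to\infty$, either the process ends within $m$ trials, or at least $qm/2$ of the first $m$ trials are hits.*

*Proof.* Given the past, each of these trials is a hit with probability at least $2q-\mu-o(1)\ge q$. Apply Azuma's inequality. ∎

## 3. The cases $\tau<\frac13$ and $\tau>\frac1{2-v}$

**Outline.** A typical disc is stable so long as few moves land near it. Each move has a fair chance of depositing an agent or a vacancy in such a disc, where it remains. The small mobile population is therefore soon used up.

**Protected sites.** Fix $a$ large and $\delta$ small, and let $m=\lfloor\mu n^d\rfloor$. Call $x$ *protected* if every cube $Q$ of side $\lfloor\delta w\rfloor$ in $B(x,(a+2)w)$ has the following properties: the initial proportion of each state in $Q$ is within $\delta$ of its mean, and $Q$ contains at most $\delta|Q|$ of $Y_1,\dots,Y_m$.

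By Chernoff's bound there is $c>0$ such that, for all $\mu\le\delta/2$, a site is unprotected with probability at most $e^{-3cw^d}$. Take $\mu=e^{-cw^d}$. With probability tending to 1, the number $X$ of unprotected sites is at most $e^{-2cw^d}n^d$.

Let $x$ be protected, and let $\mathcal B$ be the Euclidean ball of radius $aw$ about $x$. Each $y\in\mathcal B$ has at least a proportion $\frac12-O(1/a)$ of its neighbourhood in $\mathcal B$. Below, $\xi=O(\delta+1/a)$, and we consider only the first $m$ trials.

**Suppose $\tau<\frac13$.** Until an agent leaves $\mathcal B$, each type has between $(\rho_0/2-\xi)N$ and $(\rho_0+\xi)N$ agents in $\mathcal N(y)$, for every $y\in\mathcal B$. For small $\xi$, all these sites suit both types. So no agent leaves $\mathcal B$.

Take $G_\alpha=G_\beta$ to be the set of initial vacancies. A hit at a protected site brings an agent there, and that agent stays. It must have started at an unprotected site. So there are at most $X$ hits at protected sites, and at most $X$ elsewhere.

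**Suppose $\tau>\frac1{2-v}$.** Until an agent arrives in $\mathcal B$, each type has between $(\rho_0-\xi)N$ and $(\rho_0+v/2+\xi)N$ agents in $\mathcal N(y)$, for every $y\in\mathcal B$. For small $\xi$, these sites suit neither type. Removing an agent cannot make a site suit that agent's type, so no agent arrives in $\mathcal B$.

Take $G_\gamma$ to be the set of sites initially of type $\gamma$. A hit at a protected site finds an unhappy agent which can make the required move, and it leaves a vacancy which stays. The number of vacancies is conserved, so again there are at most $2X$ hits in all.

In both cases we apply Lemma 2.1 with $q=\min(v,\rho_0)/3$. Since $2X<qm/2$, the process ends within $m$ trials. This proves Theorem 1.1. ∎

## 4. The local process

From now on $\frac13<\tau<\frac1{2-v}$ and $\tau\ne\frac12$. The following terminology lets us treat both sides of $\frac12$ together.

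If $\tau<\frac12$, a site is *$\gamma$-biased* when it does not suit $\gamma^*$. If $\tau>\frac12$, it is $\gamma$-biased when it suits $\gamma$. Put $\bar\tau=\max(\tau,1-\tau)$ and
$$h(x)=\frac{(1-\bar\tau)\,\#\{\alpha\text{ agents in }\mathcal N(x)\}-\bar\tau\,\#\{\beta\text{ agents in }\mathcal N(x)\}}N .$$
An $\alpha$-biased site has $h\ge0$. A site with $h>0$ is $\alpha$-biased and not $\beta$-biased.

The *local process* $\eta$ lives on $\mathbb Z^d$ and starts from the same product distribution as the model. Each site has independent Poisson clocks $F^\alpha,F^\beta,S^\alpha,S^\beta$, where the letters stand for fast and slow. The $\alpha$ clocks act as follows, and the $\beta$ clocks act symmetrically.

| | $F^\alpha$, if the site is $\alpha$-biased | $S^\alpha$, unless the site is $\beta$-biased |
|---|---|---|
| $\tau<\frac12$ | $\beta\to\circ$ | $\circ\to\alpha$ |
| $\tau>\frac12$ | $\circ\to\alpha$ | $\beta\to\circ$ |

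These transitions are exactly the departures of unhappy agents and the arrivals at suitable vacancies.

Run the model on the torus in continuous time, making each legal move at rate $n^{-d}$. This does not change the law of the sequence of moves. The next lemma is proved in Section 8.

**Lemma 4.1.** *Fix $w$. There is a local process in which the arrival clocks and the departure clocks ring at the respective rates*
$$u(t)=\mathbf P(0\text{ holds an unhappy }\alpha\text{ at time }t),\qquad \sigma(t)=\mathbf P(0\text{ is vacant and suits }\alpha\text{ at time }t).$$
*For each $t$ and each function $\varphi$ of finitely many sites, the average of the translates of $\varphi$ over the torus at time $t$ converges in probability to $\mathbf E\varphi(\eta_t)$ as $n\to\infty$.*

In particular, the origin is vacant with probability $v$ at all times.

**Changing time.** With positive probability no clock in $B(w)$ rings before a given time, so $u$ and $\sigma$ are positive. If both had finite integrals, the same reasoning would bound them away from zero, which is absurd.

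Given $T$ and $\bar\Lambda$, we may therefore stop when the integrated rate of an $F$ clock reaches $T$, or that of an $S$ clock reaches $\bar\Lambda$. Change time so that the $F$ clocks have rate 1, and let $t_*\le T$ be this deterministic stopping point. The $S$ clocks then have rate $\lambda=u/\sigma$ if $\tau<\frac12$, and $\lambda=\sigma/u$ if $\tau>\frac12$. Put $\lambda=0$ after $t_*$, and let $\Lambda(t)=\int_0^t\lambda$.

We know very little about the function $\lambda$, so we prove a result which holds for all of them.

**Proposition 4.2.** *Given $\bar\Lambda,\epsilon>0$, there are $c,C_*>0$ with the following property. Let $w$ be large and put*
$$\ell=\lceil e^w\rceil,\qquad R=e^{cw^d},\qquad T=e^{C_*w^d}.$$
*Give the $F$ clocks rate 1, and the $S$ clocks any deterministic rate $\lambda\geq 0$ with $\int\lambda\le\bar\Lambda$. For each $t\le T$, with probability at least $1-\epsilon$, one of the following holds.*

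- *$B(R)$ is **untouched**: none of its sites is biased at any time in $[0,t]$.*
- *$B(R)$ is **captured** by some type $\gamma$: we have $t\ge\ell$, none of its sites is $\gamma^*$-biased at any time in $[0,t]$, and all are $\gamma$-biased throughout $[t-\ell,t]$.*

*For $t=T$, the second alternative alone has probability at least $1-\epsilon$.*

## 5. Nucleation and growth

**Outline.** We define nuclei by what they do: a nucleus is a place which, left to itself, produces a large biased box. Bias spreads from nuclei at a speed which we compute up to a factor $1\pm O(\zeta)$. Proposition 4.2 follows once we show that the race to the origin has a clear winner.

Here and in Section 9, constants written $C$ depend only on $d,v,\tau,\bar\Lambda$. We choose, in this order, $M$ large, $\zeta$ small, $\delta$ small and $c$ small, and then let $w\to\infty$. A quantity is *polynomial* if it is bounded by a power of $w$, with exponent depending only on these constants. Polynomial quantities are much smaller than $\ell$, and fixed powers of $\ell$ are much smaller than $R$. Put
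$$V=w^{d+1},\qquad D=w^2V^2.$$
Everything stated for $\alpha$ has a counterpart for $\beta$.

### Monotonicity and the background

Order the states by $\beta<\circ<\alpha$. Each ring applies an order-preserving map, which raises the configuration for an $\alpha$ clock and lowers it for a $\beta$ clock.

For $U\subseteq\mathbb Z^d$, let $\eta^U$ be the process built from the same data, in which the clocks ignore $\beta$-bias everywhere and ignore $\alpha$-bias outside $U$. It increases with $U$, with the initial state and with the $\alpha$ clocks. It decreases with the $\beta$ clocks. Write $\eta^+=\eta^{\mathbb Z^d}$, so that $\eta\le\eta^+$.

The *background* is $\eta^\emptyset$. Its sites are independent, and each type has density $\rho(t)$, where
$$1-2\rho(t)=ve^{-2\Lambda(t)}\quad(\tau<\tfrac12),\qquad \rho(t)=\rho_0e^{-\Lambda(t)}\quad(\tau>\tfrac12).$$
An *$\alpha$-seed* is a site which is $\alpha$-biased in the background at some time in $[0,T]$.

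Let $f$ be the background density of the state on which $F^\alpha$ acts. Let $g/N$ be the amount by which one such transition raises $h$ at a neighbour. Thus $(f,g)=(\rho,\bar\tau)$ for $\tau<\frac12$, and $(f,g)=(1-2\rho,1-\bar\tau)$ for $\tau>\frac12$. The background mean of $h$ is $-gf\theta$, where
$$\theta=\frac{1-2\tau}{1-\tau}\quad(\tau<\tfrac12),\qquad\theta=\frac{(2\tau-1)\rho}{(1-\tau)(1-2\rho)}\quad(\tau>\tfrac12).$$
Our assumption on $\tau$ says precisely that $\theta$ stays in a compact subinterval of $(0,\frac12)$.

### The shape of growth

For $X$ uniform on $[-1,1]^d$ and $p\in\mathbb R^d$, put
$$\Phi(p)=\mathbf E\big[1-e^{-(p\cdot X)_+}\big].$$
Suppose a flat front reaches each point $y$ at time $p\cdot y/w$. Then $\Phi(p)$ is the proportion of a neighbourhood on the front whose $F^\alpha$ clocks have rung since the front passed them. Along each ray, $\Phi$ increases strictly from 0 to $\frac12$.

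**Lemma 5.1.** *For $0<\theta<\frac12$, the set $\{\Phi\le\theta\}$ is a symmetric convex body.*

Let $W_\theta$ be its polar body. For the values of $\theta$ which occur, $B(1/C)\subseteq W_\theta\subseteq B(C)$.

Cut $[0,T]$ into at most $K=\lceil\bar\Lambda/\delta\rceil+1$ *periods*, on each of which $\Lambda$ increases by at most $\delta$. Within a period, $\rho,f,\theta$ denote the values at its start. Define the Minkowski sum
$$W[s,t]=w\int_s^tW_{\theta(r)}\,dr.$$
Cut each period into *epochs* of length $\ell$, together with at most one shorter epoch.

### Typical behaviour of the data

A site is *fuel* for a period if no $S$ clock rings there during the period, and its background state is the one on which $F^\alpha$ acts. It is *burnt* in a given process if its state is above the background state. Let $b(x)$ be the number of burnt fuel sites in $\mathcal N(x)$, divided by $fN$.

Partition $\mathbb Z^d$ into cubes of side $\lfloor\delta w\rfloor$, called *cells*. A cell $Q$ is *defective* if, for some period, one of the following holds:

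- the background proportion of some state in $Q$ at the start of the period is more than $\delta$ from its mean;
- $S$ clocks ring at more than $3\delta|Q|$ sites of $Q$ during the period.

A cell $Q$ is *bad* for an epoch if it is defective, or if, for some subinterval $J$ of the epoch, the number of its fuel sites whose $F^\alpha$ clock rings in $J$ differs from $f(1-e^{-|J|})|Q|$ by more than $5\delta|Q|$. It is also bad if the corresponding statement holds for $\beta$.

For a given epoch, cells are bad independently, with probability at most $e^{-c_1w^d}$ for some $c_1>0$. This follows from Hoeffding's inequality, since it suffices to check the $O(\ell^2)$ intervals with endpoints on a fine grid.

There is a constant $C_1$ such that, whenever $\mathcal N(x)$ meets no defective cell,
$$h(x)\ge gf\,(b(x)-\theta-C_1\delta)\tag{5.1}$$
in any configuration which dominates the background on $\mathcal N(x)$, and
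$$h(x)\le gf\,(b(x)-\theta+C_1\delta)\tag{5.2}$$
in any process $\eta^U$ which agreed with the background on $\mathcal N(x)$ when the period began. In particular, every seed is within $w$ of a defective cell.

A *chain* is a sequence of rings at increasing times, each within distance $w$ of the last. Let **Regular** be the event that the following hold throughout $B(T^2)\times[0,T]$.

- (R1) For each epoch, each box of radius $\ell^2$ meets at most $V$ bad cells.
- (R2) Each $F$ clock rings in each time interval of length $V$.
- (R3) No time interval of length 1 contains a chain of $V$ rings.

Near a given place and time, these fail with probability at most $(C\ell^{2d}e^{-c_1w^d})^V$, $e^{1-V}$ and $(CN)^V/V!$ respectively. There are only $e^{O(w^d)}$ cases, so $\mathbf P(\textbf{Regular})\to1$. Lemmas 5.3 and 5.4, and those used to prove them, are deterministic statements on this event. They concern sites in $B(T^2/2)$ and times in $[0,T]$.

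A site is *free up to time $t$* in $\eta$ if it is not $\beta$-biased at any time up to $t$. In $\eta^U$, we regard the sites of $U$ as always free. A free site dominates the background. If it is fuel and is burnt, it stays burnt for the rest of the period while it remains free. Since $\theta$ is bounded away from $\frac12$, (5.1) and (R2) give a constant $a$ with the following property.

$(\dagger)$ *Work within one period, among free sites outside the defective cells. If all fuel in a Euclidean ball of radius $r\ge aw$ is burnt, then from that time on $h>0$ on the concentric ball of radius $r+1$. All fuel in the larger ball is burnt within a further time $V$.*

### Nuclei

For $z\in\ell\mathbb Z^d$, let $T_z=T_z^\alpha$ be the first time at which, in $\eta^{B(z,2\ell)}$, we have $h>0$ on some box $B(x,D^5)$ with $x\in B(z,\ell)$. Put $T_z=\infty$ if this does not happen by time $T$.

The time $T_z$ depends only on the data in $B(z,3\ell)$, and it can be finite only if that box contains an $\alpha$-seed. So $\mathbf P(T_z<\infty)\le e^{-c_1w^d/2}$.

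Lemma 5.1 and the next three lemmas are proved in Section 9.

**Lemma 5.2 (Nuclei occur).** $\mathbf P(T_0\le\ell)\ge e^{-Cw^d}$.

**Lemma 5.3 (Bias comes from nuclei).** *There is a polynomial $P\geq 2D^2$ with the following property. If $x$ is $\alpha$-biased in $\eta$ at time $t$, then either there is an $\alpha$-seed within distance $P$ of $x$, or there is $z$ with*
$$T_z\le t\qquad\text{and}\qquad x-z\in(1+3\zeta)W[T_z,t]+B(2\ell).$$

Accordingly we define the nuclei which might influence the origin by time $t$, and those which have ample time to do so:
$$O_\gamma(t)=\{z:\ T^\gamma_z\le t,\ z\in(1+3\zeta)W[T^\gamma_z,t]+B(R^2)\},$$
$$I_\gamma(t)=\{z:\ T^\gamma_z\le t-R^3,\ z\in(1-4\zeta)W[T^\gamma_z,t]\}.$$
Both sets increase with $t$, and $I_\gamma(t)\subseteq O_\gamma(t)$.

**Lemma 5.4 (A clear leader wins).** *Suppose that $O_\beta(t)=\emptyset$, that some $z\in I_\alpha(t)$ has no $\beta$-seed within distance $10\ell$, and that $B(R^2)$ meets no defective cell. Then $B(R)$ is captured by $\alpha$ at every time in $[t,T]$.*

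### The race to the origin

*Proof of Proposition 4.2.* Put
$$\nu(t)=\ell^{-d}\,\mathbf E\big[\operatorname{vol}W[T_0,t];\ T_0\le t\big].$$
This function is continuous and nondecreasing, with $\nu(0)=0$. By Lemma 5.2 we can choose $C_*$ so that $\nu(T)\ge M$.

When $t-T_z\ge R^3$, both the margin $R^2$ and the lattice spacing $\ell$ are negligible compared with $W[T_z,t]$. Younger nuclei contribute at most $(CwR^3)^de^{-c_1w^d/2}$ to $\mathbf E|O_\gamma(t)|$, which is $o(1)$ for small $c$. By translation invariance,
$$(1-C\zeta)\nu(t)-o(1)\le\mathbf E|I_\gamma(t)|\le\mathbf E|O_\gamma(t)|\le(1+C\zeta)\nu(t)+o(1).\tag{5.3}$$

Choose times $0=s_0\le\dots\le s_J\le t$, with $J\le M^3$ and $\nu(s_j)-\nu(s_{j-1})\le M^{-2}$. We take $s_J=t$ if $\nu(t)<M$, and $\nu(s_J)=M$ otherwise. Now exclude the following five events.

1. **Regular** fails, or $B(R^2)$ meets a defective cell. This has probability $o(1)$.

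2. $I_\gamma(s_j)\ne O_\gamma(s_j)$ for some $j$ and $\gamma$. By (5.3), this has probability at most $C\zeta M^4+o(1)$.

3. Some $z\in O_\gamma(s_J)$ has a $\gamma^*$-seed within distance $10\ell$. Take $\gamma=\alpha$. The event $z\in O_\alpha(s_J)$ says that $T_z$ is at most a certain value, so it is increasing in the data. The presence of a $\beta$-seed is decreasing. The Harris–FKG inequality, for product measures and Poisson processes [12], says that an increasing and a decreasing event are negatively correlated. So the probability is at most $CMe^{-c_1w^d/2}=o(1)$.

4. For some $j$, there are $z\in O_\alpha(s_j)\setminus O_\alpha(s_{j-1})$ and $z'\in O_\beta(s_j)\setminus O_\beta(s_{j-1})$ more than $6\ell$ apart. By independence and (5.3), this has probability at most $J(M^{-2}+C\zeta M+o(1))^2\le2/M$.

5. $\nu(s_J)=M$ but $O_\alpha(s_J)=\emptyset$. Each $T_z$ is independent of all but $C$ of the others, so $|O_\alpha(s_J)|$ has variance at most $C$ times its mean. The probability is therefore at most $C/M$.

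The total is less than $\epsilon$. Suppose none of these events occurs.

If both sets $O_\gamma(s_J)$ are empty, then $s_J=t<T$, and $B(R)$ is untouched by Lemma 5.3.

Otherwise, take the least $j$ for which one of the sets is nonempty, say $O_\alpha(s_j)$. Since event 2 fails, $j\ge1$ and there is some $z\in I_\alpha(s_j)$. Since event 3 fails, $z$ has no $\beta$-seed within $10\ell$. Any $z'\in O_\beta(s_j)$ would have a $\beta$-seed within $3\ell$, so it would be more than $6\ell$ from $z$, and event 4 would occur. Hence $O_\beta(s_j)=\emptyset$, and Lemma 5.4 applies at time $s_j$. ∎

## 6. The case $\frac13<\tau<\frac12$

Apply Proposition 4.2 to the process of Lemma 4.1, with $\bar\Lambda=5/v$ and a tolerance $\epsilon'$ much smaller than $\epsilon$ and $v$.

**The slow clock does not run out.** Before the origin first becomes $\beta$-biased, an $S^\alpha$ ring which finds it vacant puts an $\alpha$ agent there, and that agent stays. So there is at most one such ring. The integral of $\lambda\,\mathbf 1\{0\text{ vacant}\}$ up to that time therefore has expectation at most 1. The same holds with the types exchanged.

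By Proposition 4.2, the origin has had both kinds of bias by time $t_*$ with probability at most $\epsilon'$. Hence
$$v\Lambda(t_*)=\mathbf E\int_0^{t_*}\lambda(t)\,\mathbf 1\{0\text{ vacant at }t\}\,dt\le2+\epsilon'\Lambda(t_*).$$
So $\Lambda(t_*)<\bar\Lambda$. It follows that $t_*=T$, and that $B(R)$ is captured at that time with probability at least $1-\epsilon'$.

**Most sites are deep.** Call $x$ *$\gamma$-deep* if $B(x,R)$ contains no $\gamma^*$ agent, and every cube of side $w$ in it contains at least $\rho_0w^d/2$ agents of type $\gamma$.

If $B(R)$ is captured by $\alpha$, none of its initial $\alpha$ agents has left. Moreover, each of its sites is without a $\beta$ agent after its first $F^\alpha$ ring in $[T-\ell,T]$. After decreasing $c$ if necessary, a union bound shows that the origin is deep at time $T$ with probability at least $1-2\epsilon'$. By symmetry, it is $\gamma$-deep with probability at least $\frac13$, and both $\gamma$-deep and vacant with probability at least $v/3$. Lemma 4.1 transfers these densities to the torus at the corresponding time.

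**Completing the argument.** Restart the model on the torus from this time, using trials. Let $G_\gamma$ be the set of $\gamma$-deep vacancies, and let $q=v/7$. Fix $\mu\le q/2$ with $2\cdot3^d\mu<\rho_0/10$, and put $m=\lfloor\mu n^d\rfloor$.

Call a deep site $x$ *protected* if each cube of side $w$ in $B(x,R)$ contains at most $2\mu w^d$ of $Y_1,\dots,Y_m$. For small $c$, a deep site fails to be protected with probability $o(1/w)$. So the number $X$ of sites which are not protected has expectation at most $3\epsilon'n^d$.

Let $x$ be protected and $\alpha$-deep, and consider the first $m$ trials. Until an $\alpha$ agent leaves $B(x,R-w)$, every site of that box has at least $\rho_0w^d/2-1$ neighbours of type $\alpha$ and at most $\rho_0w^d/10$ of type $\beta$. Every such site suits $\alpha$ and does not suit $\beta$. So no $\alpha$ agent leaves the box, and no $\beta$ agent enters it.

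As in Section 3, there are at most $2X$ hits. By Lemma 2.1 and Markov's inequality, the process ends within $m$ trials except with probability $O(\epsilon')$. The boxes about protected sites thus survive to the final configuration. This gives the first claim of Theorem 1.2.

For the second, consider $w$ sites spaced $T^2$ apart along a line. By the estimate used for (R3), whether each is $\gamma$-deep at time $T$ is determined by the data within distance $T^2/3$ of it, except with probability $o(1/w)$. With probability $1-o(1)$, these sites therefore include an $\alpha$-deep site and a $\beta$-deep site. Lemma 4.1 transfers this to the torus, where both are protected with probability $1-o(1)$. So both types are finally present within distance $wT^2+w$. ∎

## 7. The case $\frac12<\tau<\frac1{2-v}$

**Outline.** Captured regions fill their vacancies, so they cannot cover the whole grid. This time the slow clock must run out, and by then the untouched part has been drained of agents.

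Apply Proposition 4.2 at time $t_*$, with a small tolerance $\epsilon'$ and $\bar\Lambda=\log(1/\epsilon')$. Let $\mathcal U$ be the event that $B(R)$ is untouched at $t_*$.

Since $\sigma=\lambda u\le\lambda$, we have $\int_0^{t_*}\sigma\le\bar\Lambda$. If $t_*\ge\ell$, choose $t_1\in[t_*-\ell,t_*]$ with $\sigma(t_1)\le\bar\Lambda/\ell$. Otherwise put $t_1=0$. In both cases $\sigma(t_1)=o(1)$.

Let $x\in B(w)$. If $B(R)$ is captured by $\gamma$ and $x$ is vacant at $t_1$, then $x$ is a vacancy suiting $\gamma$. Since $x$ is vacant with probability $v$,
$$\mathbf P(\mathcal U,\ x\text{ vacant at }t_1)\ge v-\epsilon'-2\sigma(t_1)\ge v-2\epsilon'.\tag{7.1}$$
In particular $\mathbf P(\mathcal U)\ge v/2$. So $t_*<T$, and $\Lambda(t_*)=\bar\Lambda$.

On $\mathcal U$ the site $x$ follows the background, in which vacancies are never filled. It is vacant with probability $v$ at $t_*$ also. So (7.1) gives
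$$\mathbf P(\mathcal U,\ x\text{ occupied at }t_1\text{ and vacant at }t_*)\le2\epsilon'.$$
The background is occupied at $t_*$ with probability at most $e^{-\bar\Lambda}=\epsilon'$. Therefore
$$\mathbf P(\mathcal U,\ x\text{ occupied at }t_1)\le3\epsilon'.$$
Average this over $x\in B(w)$, and apply the law of large numbers to the background. We get $2\rho(t_1)\mathbf P(\mathcal U)\le4\epsilon'$, so $\rho(t_1)\le4\epsilon'/v$.

Suppose now that $B(R)$ is captured by $\alpha$, and that $x$ does not hold an $\alpha$ agent at $t_1$. Then either $x$ holds $\beta$ in the background, or it is a vacancy suiting $\alpha$. Collecting the cases, for each $x\in\mathcal N(0)$,
$$\mathbf P\big(\eta_{t_1}(0)\ne\circ,\ \eta_{t_1}(x)\ne\eta_{t_1}(0)\big)\le4\epsilon'+4\big(\rho(t_1)+\sigma(t_1)\big)\le21\epsilon'/v.$$
By Lemma 4.1, the model on the torus has $\Xi\le22\epsilon'/v$ at the corresponding time, with probability tending to 1. By (2.1), the final configuration has $\Xi\le22\epsilon'/(v(1-\tau))$. Theorem 1.3 follows from Markov's inequality. ∎

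## 8. Proofs deferred from Section 4

*Proof of Lemma 4.1.* Let $\pi^n_t$ be the empirical distribution of the translates of the configuration, extended periodically to $\mathbb Z^d$. For a local function $\varphi$, let $\mathcal D_\gamma\varphi$ be the sum of the changes in $\varphi$ caused by removing one unhappy $\gamma$ agent. Let $\mathcal A_\gamma\varphi$ be the sum of the changes caused by adding a $\gamma$ agent at one vacancy which suits it.

The process $\pi^n_t(\varphi)$ makes jumps of size $O(n^{-d})$, at total rate at most $n^d$. So its drift is bounded, and its martingale part tends to zero. For all but $O(n^d)$ pairs of sites, legality of a move is a separate condition at each end, and the effects of the two ends add.

The processes $\pi^n$ are therefore tight. Every subsequential limit is almost surely a continuous path of translation-invariant measures, which starts at the product measure and satisfies
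$$\frac d{dt}\pi_t(\varphi)=\sum_\gamma\Big(\sigma_\gamma(t)\,\pi_t(\mathcal D_\gamma\varphi)+u_\gamma(t)\,\pi_t(\mathcal A_\gamma\varphi)\Big).\tag{8.1}$$
Here $u_\gamma$ and $\sigma_\gamma$ are the densities under $\pi_t$ of unhappy $\gamma$ agents and of vacancies suiting $\gamma$.

First regard these four rates as given. Applying $k$ of the operators in succession to $\varphi$ gives a function bounded by $C(\varphi,w)\,C(w)^kk!$. Iterating (8.1) thus gives uniqueness on time intervals of a fixed length, and hence for all time. So $\pi_t$ is the law of the local process with these rates.

Next take two solutions of (8.1), and build both from the same initial state by thinning the same rate-one clocks. Let $p(t)$ be the probability that they disagree at the origin. Their rates differ by at most $(N+1)p(t)$, so $p(t)\le C(w)\int_0^tp$. Hence $p=0$.

The limit is therefore unique and deterministic. Exchanging the types gives another solution, so $u_\alpha=u_\beta$ and $\sigma_\alpha=\sigma_\beta$. ∎

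## 9. Proofs deferred from Section 5

### 9.1. The proofs of Lemmas 5.1 and 5.2

*Proof of Lemma 5.1.* We use Ball's extension of Busemann's theorem [1]: if $\phi$ is an even log-concave probability density on $\mathbb R^k$, then $x\mapsto\big(\int_0^\infty\phi(rx)\,dr\big)^{-1}$ is a norm.

Let $Z$ be independent of $X$, with density $e^{-|z|}/2$. Then $(X,Z)$ has an even log-concave density. By Prékopa's theorem, so does its projection to any plane through the origin. If $\phi$ is the density of such a projection and $y$ lies in the plane, the density of $y\cdot(X,Z)$ at zero is $\int_{\mathbb R}\phi(ry^\perp)\,dr$, where $y^\perp$ is $y$ turned through a right angle. By Ball's theorem, the reciprocal of this density is a convex function of $y\in\mathbb R^{d+1}$.

For $y=(p,1)$, the density equals $\frac12\mathbf Ee^{-|p\cdot X|}=\frac12-\Phi(p)$. So $\{\Phi\le\theta\}$ is convex. It is closed and symmetric, contains a neighbourhood of 0, and contains no ray. ∎

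*Proof of Lemma 5.2.* With probability $1-o(1)$, the box $B(3\ell)$ meets no defective cell and satisfies (R2) up to time $\ell$. Modify the data by making every site of $B(aw)$ initially $\alpha$ and deleting its $S^\beta$ rings. These sites then hold $\alpha$ for ever in $\eta^{B(2\ell)}$.

The modification only raises the process, so $(\dagger)$ applies relative to the unmodified background. Some period overlaps $[0,\ell]$ for a time at least $\ell/K$, so $T_0\le\ell$ for the modified data. These data have the original law conditioned on an event of probability at least $(\rho_0e^{-\bar\Lambda})^{|B(aw)|}$. ∎

### 9.2. Persistence and the speed of fronts

Say that $x$ is *held from time $s$* if, in $\eta$, we have $h>0$ on $B(x,D/2)$ throughout $[s,T]$.

**Lemma 9.1.** *Suppose $B(x,D)$ meets no defective cell. Suppose that on this box, at time $s$, the process $\eta$ dominates the background and has $h>0$. Then $x$ is held from time $s$.*

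*Proof.* While $h>0$ at a site, its state can only rise, and it continues to dominate the background. A site can lose the property $h>0$ only through a ring at a neighbour where $h\le0$. So losses travel along chains. By (R3), shrinking the radius by $2wV^2$ gives a box $B'$ with no loss before time $s+V$.

Suppose the current period lasts beyond $s+V$. By (R2), every site of $B'$ has by then had an $F^\alpha$ ring while $\alpha$-biased. Let $B''$ be $B'$ shrunk by a further $w$. We claim that there is no loss in $B''$ during the rest of the period.

If $\tau<\frac12$, the only sites of $B'$ which can hold $\beta$ are those with an $S$ ring in this period. Up to and including the first loss in $B''$, the process dominates the background on $B''$. Each site of $B''$ has at least a proportion $2^{-d}$ of its neighbourhood there. So $h\ge2^{-d}\tau\rho-C\delta>0$ on $B''$.

If $\tau>\frac12$, each site of $B'$ with no $S$ ring in this period stays occupied, and holds $\beta$ only if the background does. So $h\ge1-\tau-\rho-C\delta=gf(1-\theta)-C\delta>0$ on $B''$.

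This proves the claim. Repeat the argument at the start of each later period. The radius shrinks by at most $3KwV^2\le D/2$ in all. ∎

**Lemma 9.2.** *Work within one epoch, and write $W=W_\theta$.*

*(a) Suppose that $[s,s+D]$ lies in the epoch, that $x$ is held from time $s$, and that $B(x,D^2)$ meets no bad cell and is free up to time $s+D$. Then every site of $x+(1-2\zeta)wDW$ is held from time $s+D$.*

*(b) Suppose that $[t-w,t]$ lies in the epoch, that $B(x,w^3)$ meets no bad cell, and that $x$ is $\alpha$-biased in $\eta^+$ at time $t$. Then some site of $x+(1+2\zeta)w^2W$ was $\alpha$-biased in $\eta^+$ at or before time $t-w$.*

*Proof.* Let $\|\cdot\|$ be the norm with unit ball $W$. By Lemma 5.1, its dual norm $\|\cdot\|_*$ has unit ball $\{\Phi\le\theta\}$. By compactness we may choose $\delta$ so small that, for the constants $C$ below,
$$\Phi(p)>\theta+C\delta\ \text{ if }\|p\|_*\ge1+\tfrac\zeta2,\qquad\Phi(p)<\theta-C\delta\ \text{ if }\|p\|_*\le\tfrac1{1+\zeta}.$$

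Let $\phi$ be the convolution of $\|\cdot\|$ with a smooth even probability density at scale $\sqrt w$. Then $\phi$ is even and convex, and is within $C\sqrt w$ of $\|\cdot\|$. Its second derivatives are $O(w^{-1/2})$, and $\|\nabla\phi\|_*\le1$. Convexity gives $\nabla\phi(\xi)\cdot\xi\ge\phi(\xi)-\phi(0)$, so $\|\nabla\phi(\xi)\|_*\ge1-o(1)$ outside $B(w)$.

(a) Put $\psi(y)=s+(1+\zeta)\phi((y-x)/w)$. We claim that $h(y)>0$ at all times in $[\psi(y),s+D]$. This holds for $y\in B(x,D/2)$ by hypothesis.

Suppose the claim first fails at site $y$ and time $r$. Every fuel site $z\in\mathcal N(y)$ whose $F^\alpha$ clock rang in $(\psi(z),r)$ is burnt. The function $\psi$ varies by at most $C\delta$ on a cell, and the cells are not bad. So
$$b(y)\ge\frac1N\sum_{z\in\mathcal N(y)}\big(1-e^{-(\psi(y)-\psi(z))_+}\big)-C\delta=\Phi\big((1+\zeta)\nabla\phi\big)-C\delta-o(1),$$
with the gradient taken at $(y-x)/w$. By (5.1), $h(y)>0$, a contradiction.

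If $x'\in x+(1-2\zeta)wDW$, then $\psi\le s+D$ on $B(x',D)$. Now apply Lemma 9.1.

(b) Suppose there is no such site. Put
$$\psi(y)=t-\frac{\phi((y-x)/w)-\phi(0)}{1+\zeta}\le t.$$
The sites with $\psi>t-w$, together with their neighbours, lie in $x+(1+2\zeta)w^2W$. We claim that no $y$ with $\psi(y)>t-w$ is $\alpha$-biased at or before time $\psi(y)$. For $y=x$ this is the required contradiction.

Suppose the claim first fails at site $y$ and time $r$. A fuel site $z\in\mathcal N(y)$ can be burnt only through a ring in $[\max(\psi(z),t-w),r]$. This interval has length at most $(\psi(y)-\psi(z))_+$. So $b(y)\le\Phi(\nabla\phi/(1+\zeta))+C\delta+o(1)$, and (5.2) gives $h(y)<0$. ∎

### 9.3. Bias which travels far creates a nucleus

We must rule out thin filaments of bias which run for a long way without producing a large box. The following counting argument does this.

**Lemma 9.3.** *Fix a period, and let $A$ be a finite nonempty set of fuel sites. Put*
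$$b(x)=\frac{|A\cap\mathcal N(x)|}{fN},\qquad\Omega=\{x:b(x)>\theta+C_1\delta\}.$$
*Let $X$ be a set of at most $2|A|/V$ sites, containing all fuel in $\Omega\setminus A$ and all defective cells within distance $w^2$ of $A$. If $A$ has at least $(\theta-2C_1\delta)fN|A|$ unordered pairs of neighbours, then $\Omega\setminus X$ contains a box of radius $aw$.*

*Proof.* Suppose not. Let $r(x)$ be the distance from $x$ to the complement of $\Omega$. For $x\in A$, put
$$e(x)=\frac{\#\{y\in A\cap\mathcal N(x):r(y)\ge r(x)\}}{fN}.$$
Each pair is counted at least once, so the average of $e$ over $A$ is at least $\theta-2C_1\delta$. We shall show that it is smaller.

We first bound the level sets of $r$. The set $\{r<k\}$ is a union of cubes of side $2k-1$. Thickening it by one step in a coordinate direction adds $O(1+w/k)$ sites to each segment of length $4w$ in that direction. Doing this in each direction in turn gives
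$$\#\{y\in B(x,2w):r(y)=k\}\le Cw^{d-1}(1+w/k)\qquad(k\ge1).\tag{9.1}$$

Let $\omega$ be a small constant, chosen before $\delta$, and put $C_0=2a/\omega+a+10$. Call a site of $A$ *ordinary* if it is more than $2C_0w$ from $X$. All but $O(|A|/w)$ sites of $A$ are ordinary. By our supposition, $r\le aw$ within distance $C_0w$ of an ordinary site.

**Every ordinary $x$ has $e(x)\le\theta+C\sqrt\delta$.** The function $b$ is $(C/w)$-Lipschitz and $e\le b$. This settles the case $r(x)\le\sqrt\delta w$.

Otherwise choose $x^*\notin\Omega$ at distance $r(x)$ from $x$, and put
$$Y=\{y\in\mathcal N(x):r(y)>r(x)+\delta w\}.$$
The translate $Y+x^*-x$ lies in $\mathcal N(x^*)$, and $r>\delta w$ on it. The cells which meet it thus lie in $\Omega$, so their fuel lies in $A$. Since $b(x^*)\le\theta+C_1\delta$, we get $|Y|\le(\theta+C\delta)N$.

Now consider the cells meeting $\{y\in\mathcal N(x):r(y)\ge r(x)\}$. They are covered by $Y$, by $C\delta N$ sites outside $\mathcal N(x)$, and by the sites of $\mathcal N(x)$ with $|r-r(x)|\le\delta w$. By (9.1), there are at most $C\sqrt\delta N$ of the last kind. Counting the fuel in these cells gives the claim.

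**A fixed proportion of $A$ has $e\le\theta/2$.** The average of $b$ over $A$ is at least $2\theta-4C_1\delta$, and $b\le1/f$. So at least $|A|/C$ ordinary sites $x$ have $b(x)\ge3\theta/2$. Each of these has $r(x)\ge w/C$.

Starting from such an $x$, keep moving to a site within distance $2w$ at which $r$ is larger by more than $\omega w$. After at most $a/\omega$ moves we stop at a site $x'$, with $r(x')\ge w/C$ and with $r\le r(x')+\omega w$ on $B(x',2w)$.

Every fuel site $y\in B(x',\omega w)$ lies in $\Omega$, and hence in $A$. The sites counted by $e(y)$ have $|r-r(x')|\le\omega w$. So (9.1) gives $e(y)\le C\omega$, and we fix $\omega$ to make this at most $\theta/2$.

Each $x$ thus supplies at least $w^d/C$ such sites $y$ within distance $C_0w$. Each $y$ is supplied by at most $Cw^d$ sites $x$. So $e\le\theta/2$ on at least $|A|/C$ sites, with $C$ independent of $\delta$.

Since $e\le1/f$ everywhere, the average of $e$ is at most $\theta+C\sqrt\delta-1/C+o(1)$. For small $\delta$ this is a contradiction. ∎

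Let $U$ be the set of sites within distance $L$ of a defective cell. An *escape* is a pair $(y,s)$ such that $y\notin U$ and $y$ is $\alpha$-biased in $\eta^U$ at time $s$. *Components* of a set are taken with respect to steps of length at most $2w$. For polynomial $L$, (R1) shows that each component of $U$ contains at most $V$ defective cells and has polynomial diameter.

**Lemma 9.4.** *There is a polynomial $L\ge w^3$ such that, for every escape $(y,s)$, some $z$ within distance $\ell$ of $y$ has $T_z\le s$.*

*Proof.* Since $y$ is not a seed, $\mathcal N(y)$ meets a component $\mathcal C$ of $U$. It meets only one, so $y$ is also $\alpha$-biased in $\eta^{\mathcal C}$ at time $s$. We work in this process. By monotonicity, it suffices to show that at some time up to $s$ we have $h>0$ on a box of radius $D^5$ inside $\mathcal C$. Suppose this does not happen.

Let $\Delta$ be the union of the defective cells in $\mathcal C$. We shall define polynomials $0=r_1\le\dots\le r_{K+1}$, not depending on $L$, and then take $L=r_{K+1}+w^3$. We show by induction that every site of $\mathcal C$ which is $\alpha$-biased before period $j$, and by time $s$, lies within $r_j$ of $\Delta$. The case $j=K+1$ says that $\eta^{\mathcal C}$ agrees with the background on $\mathcal N(y)$. This makes $y$ a seed, a contradiction.

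Assume the statement for $j$. Put $Z=B(\Delta,r_j+w)$, and let $m$ be a deterministic polynomial upper bound for $V|B(Z,D^6)|$. Define
$$r_{j+1}=r_j+wm+D^7.$$
During period $j$, both (5.1) and (5.2) apply on $\mathcal C\setminus Z$. An $\alpha$-biased site there has at least $(\theta-C_1\delta)fN$ burnt fuel sites among its neighbours.

Let $t_1$ be the time at which $m$ fuel sites are burnt. Until $t_1$, all biased sites of $\mathcal C$ are within $w(m+1)$ of $Z$. By (R3), they remain within $r_{j+1}$ of $\Delta$ until time $t_1+D^6$. So we need only rule out the possibility that $t_1+D^6$ lies in period $j$ and is at most $s$.

Let $A_0$ be the set of fuel sites burnt at time $t_1$. Form $A_{k+1}$ from $A_k$ by adding all fuel sites outside $Z$ with more than $(\theta+C_1\delta)fN$ neighbours in $A_k$. For $k\le V^2$, (5.1) and (R2) show that $A_k$ is burnt by time $t_1+kV$.

Each member of $A_k\setminus Z$ has at least $(\theta-C_1\delta)fN$ neighbours which joined earlier. Since $|Z|\le|A_k|/V$, the set $A_k$ has the number of pairs required in Lemma 9.3. Also $|A_k|\le m(2kw+1)^d$, so some $k<V^2$ satisfies $|A_{k+1}|\le(1+1/V)|A_k|$. Apply Lemma 9.3 with
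$$A=A_k,\qquad X=B(Z,D^6)\cup(A_{k+1}\setminus A_k).$$
We obtain a box of radius $aw$, more than $D^6$ from $Z$ and well inside $\mathcal C$, whose fuel is burnt by time $t_1+V^3$. By $(\dagger)$, we have $h>0$ on the concentric box of radius $D^5$ by time $t_1+D^6$. This contradicts our supposition. ∎

### 9.4. The proofs of Lemmas 5.3 and 5.4

*Proof of Lemma 5.3.* Since $\eta\le\eta^+$, we may work in $\eta^+$. Call $(x,t)$ *active* if $x\notin U$ and $x$ is $\alpha$-biased at time $t$.

The first site of a component of $U$ to become $\alpha$-biased is either a seed or has a neighbour which was active earlier. Taking $P$ larger than the diameters of these components, it therefore suffices to treat active points.

We trace an active point $(x,t)$ backwards until we reach an escape. Let $t$ lie in the epoch beginning at time $t_0$. Let $\mathcal Y\supseteq U$ be the set of sites within distance $2L$ of a cell which is bad for this epoch. There are three kinds of step.

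**Step 1: $x$ lies in a component $Y$ of $\mathcal Y$.** Let $\partial Y=B(Y,w)\setminus Y$, which is disjoint from $\mathcal Y$. If there is an escape in $Y$ by time $t$, move to it and stop.

Otherwise some site of $\partial Y$ is active by time $t$. If none were, then $\eta^+$ and $\eta^U$ would both follow the background on $\partial Y$. Their first disagreement in $Y$ would require an escape, so they would agree on $Y$ up to time $t$. But then $(x,t)$ would itself be an escape. Move to the *earliest* active point of $\partial Y$.

**Step 2: $x\notin\mathcal Y$ and $t\ge t_0+w$.** Move to the point supplied by Lemma 9.2(b). It lies outside $U$, so it is active.

**Step 3: $x\notin\mathcal Y$ and $t<t_0+w$.** Let $P'$ be a large enough polynomial. Then $B(x,P')$ contains either an escape by time $t$ or an active point before time $t_0$. Indeed, if there is no such active point, then $\eta^+$ and $\eta^U$ agree on $B(x,P'/2)$ at time $t_0$. By (R3) they agree on $\mathcal N(x)$ at time $t$, so $(x,t)$ is an escape. Move to the point found, and stop if it is an escape.

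Step 3 occurs at most once in each epoch. Because we choose the earliest point in Step 1, a second visit to the same component in the same epoch ends the trace. Within one epoch, Step 2 covers a total distance of at most $Cw\ell$. So by (R1), Step 1 occurs at most $V+1$ times in each epoch.

The trace therefore ends at an escape $(y,s)$. The displacements in Step 2 sum to an element of $(1+2\zeta)W[s,t]$. The other steps contribute a polynomial distance for each of at most $(t-s)/\ell+K+2$ epochs. Hence $x-y$ is within polynomial distance of $(1+3\zeta)W[s,t]$. Lemma 9.4 completes the proof. ∎

*Proof of Lemma 5.4.* Since $O_\beta(t)=\emptyset$, Lemma 5.3 for $\beta$ gives the following.

$(\ast)$ *For $r\le t$, each site of $W[r,t]+B(R^2/2)$ is free up to time $r$, unless it is within distance $P$ of a $\beta$-seed.*

**Starting.** Put $s=T_z$. By $(\ast)$, the box $B(z,3\ell)$ is free up to time $s$. So $\eta\ge\eta^{B(z,2\ell)}$ on that box up to time $s$. In $\eta_s$ we therefore have $h>0$ on a box of radius $D^5$ inside $B(z,2\ell)$.

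Let $E_1,\dots,E_k$ be the epochs of full length $\ell$ contained in $[s,t-R^2]$. By (R1), the central half of our box contains a site $x_0$ at distance at least $D^4$ from all cells which are bad for $E_1$. By Lemma 9.1, $x_0$ is held from time $s$.

**Travelling.** The $E_i$ cover all but $R^2+(K+2)\ell$ of the interval $[s,t]$, whose length is at least $R^3$. So $z\in(1-3\zeta)\sum_iW[E_i]$. Choose points $z=z_0,z_1,\dots,z_k=0$ with $z_{i-1}-z_i\in(1-3\zeta)W[E_i]$.

We choose sites $x_i\in B(z_i,\ell)$ in turn, so that $x_i$ is held from the end of $E_i$. For $i<k$, we also require $x_i$ to be at distance at least $\sqrt\ell$ from all cells which are bad for $E_{i+1}$. The segment from $x_{i-1}$ to $x_i$ must avoid two kinds of obstacle:

- the boxes $B(Q,2D^2)$, where $Q$ is bad for $E_i$;
- the boxes $B(Q,2P)$, where $Q$ is a defective cell within distance $w$ of a $\beta$-seed.

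At most $2V$ obstacles are relevant. Each subtends an angle of at most $C/D^2$ at $x_{i-1}$. For $i=1$ and obstacles of the second kind, this uses the absence of $\beta$-seeds near $z$.

The segment has length at most $Cw\ell$. Since $d\ge2$, the obstacles rule out at most a proportion $CVw^d/D^2=o(1)$ of the choices of $x_i$. The requirement concerning $E_{i+1}$ also rules out a proportion $o(1)$. So a suitable $x_i$ exists.

Cut the segment into $\lfloor\ell/D\rfloor$ equal steps, rounded to lattice points. Each step lies in $(1-2\zeta)wDW_\theta$. By $(\ast)$, the sites within distance $D^2$ of these points are free up to the end of $E_i$. Repeated use of Lemma 9.2(a) shows that $x_i$ is held from that time.

**Arriving.** The site $x_k\in B(\ell)$ is held from time $t-R^2$. Since $B(R^2)$ meets no defective cell, $(\ast)$ shows that $B(R^2/2)$ is free up to time $t$.

Some period overlaps $[t-R^2,t-\ell]$ for a time at least $R^2/(2K)$. During this overlap, the fuel in $B(x_k,D/2)$ is burnt within time $V$. Then $(\dagger)$ gives $h>0$ on $B(2R)$ within a further time $CRV$. By Lemma 9.1, every site of $B(R)$ is held from time $t-\ell$. None of them was $\beta$-biased before then, so $B(R)$ is captured by $\alpha$ at every time in $[t,T]$. ∎
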